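\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}
\newcommand{\Gr}{\mathop{\rm Gr}\nolimits}
\newcommand{\vol}{\mathop{\rm vol}\nolimits}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}

\begin{document}

\begin{center}
\Large\bf K-unstable Fano complete intersections\\ with semistable equations
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
For every $d\geq 2$ we construct Fano complete intersections of
hypersurfaces of degree $d$ that are GIT-semistable but not K-semistable.
They are factorial and terminal, and their singular locus has arbitrarily
large codimension. Thus the Spotti--Sun theorem on pairs of quadrics does not
extend to arbitrary intersections of quadrics, even under these restrictions
on the singularities. The conjecture on K-stability of smooth Fano complete
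intersections is not settled here.
\end{quote}

\noindent 0. Introduction

0.1. The main result

0.2. Two notions of stability

0.3. Scheme of the proof

0.4. Historical remarks

\noindent 1. Determinantal equations

1.1. A resolution of singularities

1.2. Semistability of the equations

\noindent 2. Average multiplicities

2.1. Polynomials on the space of matrices

2.2. Passing to the complete intersection

\section*{Introduction}

\subsection{The main result}

We work over $\CC$. A complete intersection of hypersurfaces of the same
degree determines a point of a Grassmannian, namely the span of its equations.
We call the variety {\it GIT-semistable} if this point is semistable for the
special linear group and the Pl\"ucker polarization.

For intersections of two quadrics, GIT-stability decides the existence of a
K\"ahler--Einstein metric [SS]. It is natural to ask whether this remains true
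for any number of quadrics, or for equations of higher degree, at least when
the singularities are mild. We show that it does not.

Fix integers $d\geq 2$, $a\geq 4$, $l\geq 1$, and a multiple $k$ of $d$ such
that
\begin{equation}\label{k}
k\geq 16(a+d-1)^2.
\end{equation}
Put
$$
c=k-(a+d-1),\qquad r=d(k-c)=d(a+d-1).
$$

{\bf Theorem.} {\it There is a complete intersection $Y\subset\PP^{ldk-1}$ of
$lc$ hypersurfaces of degree $d$ with the following properties.

{\rm (i)} $Y$ is a Fano variety of index $lr$ with factorial terminal
singularities. Its class group is generated by the hyperplane section, and
$\mathop{\rm codim}_Y\mathop{\rm Sing}Y\geq a$.

{\rm (ii)} $Y$ is GIT-semistable.

{\rm (iii)} $Y$ is not K-semistable. More precisely,}
$$
\delta(Y)<\frac{a}{(a+d-1)(1-2d/\sqrt k)}\leq 1.
$$

For fixed $d,a,k$ and growing $l$, the index is a fixed fraction of
$\dim Y+1$.

{\bf Corollary.} {\it {\rm (i)} $Y$ has no K\"ahler--Einstein metric.

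{\rm (ii)} The Grassmannian of $lc$-dimensional spaces of forms of degree $d$
on $\PP^{ldk-1}$ has a GIT-polystable point that does not define a
K-semistable Fano complete intersection.}

The principal open problem in this subject is the conjecture that every smooth
Fano complete intersection, other than a projective space or a quadric, is
K-stable [CDG, Conjectures 1.1 and 1.2]. This paper falls short of it. Our
varieties are singular, so they neither prove nor disprove that conjecture.
They answer only the narrower question above: smoothness cannot be replaced by
GIT-semistability together with factoriality, terminality and a fixed lower
bound for the codimension of the singular locus.

\subsection{Two notions of stability}

Let $X$ be a normal projective variety of dimension $n$, $H$ an ample Cartier
divisor on it, and $E$ a prime divisor on a birational model of $X$. We use the
same letter for $H$ and its pull-backs. Set
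$$
S(X,H;E)=\frac{1}{H^n}\int_0^\infty\vol(H-tE)\,dt.
$$
By [BJ], this number is the limit as $m\to\infty$ of
\begin{equation}\label{Sm}
S_m(X,H;E)=\max\frac{1}{m\,h^0(mH)}\sum_i\ord_E(s_i),
\end{equation}
where the maximum is taken over all bases $\{s_i\}$ of $H^0(X,mH)$.

Suppose that $X$ is a klt Fano variety with $-K_X=\iota H$. Write $A_X(E)$ for
the discrepancy of $E$ plus one. The {\it stability threshold} is
$$
\delta(X)=\inf_E\frac{A_X(E)}{\iota\,S(X,H;E)},
$$
and $X$ is K-semistable if and only if $\delta(X)\geq 1$ [F, Li, BJ].

For GIT-semistability we use the Kempf--Ness theorem [KN]. Let $w\neq 0$ be a
vector in a representation of ${\rm SL}_N$ with an ${\rm SU}_N$-invariant
Hermitian product. If
\begin{equation}\label{KN}
\langle\xi w,w\rangle=0\quad\mbox{for all }\xi\in\mathfrak{sl}_N,
\end{equation}
then the orbit of $w$ is closed. In particular, $[w]$ is semistable.

\subsection{Scheme of the proof}

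Let $V=\CC^k$ and $M=dk$. Let $\PP=\PP^{M-1}$ be the space of lines in
$V^{\oplus d}$. An alternating form $\omega\in\Lambda^dV^*$ defines a
polynomial of degree $d$ on $V^{\oplus d}$:
$$
f_\omega(x_1,\dots,x_d)=\omega(x_1,\dots,x_d).
$$
It is a linear combination of the maximal minors of the matrix
$(x_1,\dots,x_d)$.

Take a general subspace $\Omega\subset\Lambda^dV^*$ of dimension $c$. Let
$C\subset V^{\oplus d}$ be the affine cone defined by all $f_\omega$ with
$\omega\in\Omega$. Denote by $X\subset\PP$ the projectivization of $C$, and by
$Y\subset\PP^{lM-1}$ the projectivization of $C^l$. Thus $Y=X$ when $l=1$.

Let $Z\subset\PP$ be the locus of matrices of rank less than $d$. It lies in
$X$, and its codimension in $\PP$ is $k-d+1=c+a$.

{\bf Proposition 1.} {\it The varieties $X$ and $Y$ are complete
intersections, and $Y$ satisfies part {\rm (i)} of the theorem. There is a
resolution $\widetilde X\to X$ with a single exceptional divisor $E_X$, and
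$A_X(E_X)=a$.}

{\bf Proposition 2.} {\it The variety $Y$ is GIT-semistable.}

These two propositions are proved in Section 1. The source of the instability
is that a typical form of large degree $m$ on $X$ vanishes along $E_X$ to order
almost $m/d$.

{\bf Proposition 3.} {\it For the hyperplane class $H$ we have}
$$
S(X,H;E_X)>\frac1d-\frac{2}{\sqrt k}.
$$

This is proved in Section 2.

{\bf Proof of the theorem.} Only part (iii) remains. On the open subset of $Y$
where the first of the $l$ components is non-zero, the projection to $X$ is a
locally trivial fibration with fibre $C^{l-1}$. Pulling back $E_X$ gives a prime
divisor $E_Y$ over $Y$ with $A_Y(E_Y)=a$.

Let $R$ be the coordinate ring of $C$. The degree $m$ part of $R^{\otimes l}$
has a basis consisting of products $s_1\otimes\dots\otimes s_l$, where in each
degree the factors $s_1$ run through a basis realizing the maximum in
(\ref{Sm}). The order of such a product along $E_Y$ is $\ord_{E_X}(s_1)$. By
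symmetry the average degree of $s_1$ is $m/l$. Letting $m\to\infty$, we get
$$
S(Y,H;E_Y)\geq\frac1l\,S(X,H;E_X).
$$
Since $-K_Y=lrH$, Proposition 3 and (\ref{k}) give
$$
lr\,S(Y,H;E_Y)>(a+d-1)\left(1-\frac{2d}{\sqrt k}\right)
\geq a+d-1-\frac d2\geq a.
$$
This proves (iii). Q.E.D.

{\bf Proof of the corollary.} A K\"ahler--Einstein Fano variety is
K-polystable [Be], which gives (i). For (ii), take a polystable point in the
closure of the orbit of $Y$. If it defined a K-semistable Fano complete
intersection, that variety would be the special fibre of a flat Gorenstein
family with general fibre $Y$. K-semistability is open in such families [BLX],
contradicting the theorem. Q.E.D.

\subsection{Historical remarks}

The agreement of K\"ahler--Einstein moduli with GIT for pairs of quadrics goes
back to Mabuchi and Mukai [MM] and to Odaka, Spotti and Sun [OSS] for surfaces.
Spotti and Sun [SS] proved it in all dimensions. For cubic hypersurfaces it was
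proved in dimension two in [OSS], in dimension three by Y.~Liu and C.~Xu [LX],
and in dimension four by Y.~Liu [L]. The recent results of
Kong--Shen--Zhao--Zhao and Pan--Wu on cubics of any dimension are discussed by
K.~Liu and H.~Xu [LXu], who also prove that smooth Fano quartics are K-stable.
Campo, DeVleming and Duarte Guerreiro [CDG] showed that a general Fano complete
intersection is K-polystable.

It is well known that the two notions can differ when bad singularities are
allowed: a double quadric is a GIT-polystable quartic. The point of our examples
is that they include intersections of quadrics and have very mild
singularities.

The ingredients are classical. We use the standard resolution of the ideal of
maximal minors, the Cauchy decomposition and the Kempf--Ness criterion. The
second moment in Section 2.1 is an algebraic form of Lubkin's formula for the
average purity of a random bipartite state [Lu].

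\section{Determinantal equations}

Here we prove Propositions 1 and 2.

\subsection{A resolution of singularities}

Let ${\cal S}$ be the tautological subbundle on $\Gr(d,V)$, and let
$\widetilde\PP$ be the bundle of lines in ${\cal S}^{\oplus d}$. There are
natural morphisms
$$
\sigma\colon\widetilde\PP\to\PP,\qquad
\pi\colon\widetilde\PP\to\Gr(d,V).
$$
Write $H$ and $F$ for the pull-backs of the hyperplane class and the Pl\"ucker
class. The determinant of the tautological map
${\cal O}(-H)^{\oplus d}\to\pi^*{\cal S}$ defines a prime divisor
$$
E=\sigma^{-1}(Z),\qquad E\sim dH-F,
$$
where the preimage is taken set-theoretically. The morphism $\sigma$ is an
isomorphism outside $E$. Since $K_{\Gr(d,V)}=-kF$ and $\det{\cal S}=-F$, we have
\begin{equation}\label{KP}
K_{\widetilde\PP}=-d^2H-(k-d)F=\sigma^*K_{\PP}+(k-d)E.
\end{equation}

The pull-back of $f_\omega$ is the product of the equation of $E$ and the
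section of $F$ defined by $\omega$. Let $G\subset\Gr(d,V)$ be the linear section
defined by $\Omega$. It has dimension $d(k-d)-c>0$, so by Bertini's theorem it
is smooth and irreducible. Set
$$
\widetilde X=\pi^{-1}(G),\qquad E_X=E\cap\widetilde X.
$$
The divisor $E_X$ is reduced and irreducible, being a bundle of determinantal
hypersurfaces over $G$.

{\bf Proof of Proposition 1.} The scheme $X\setminus Z$ is isomorphic to
$\widetilde X\setminus E_X$. Hence it is smooth, irreducible and of codimension
$c$ in $\PP$. Every component of $X$ has codimension at most $c$, while $Z$ has
codimension $c+a$. So $X$ is an irreducible complete intersection, smooth
outside a subset of codimension $a$. In particular, it is normal and $-K_X=rH$.

The variety $\widetilde X$ is cut out by $c$ divisors of class $dH-E$.
Adjunction and (\ref{KP}) give
$$
K_{\widetilde X}=\sigma^*K_X+(k-d-c)E_X=\sigma^*K_X+(a-1)E_X,
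$$
so that $A_X(E_X)=a$.

The total space $\widetilde C$ of ${\cal S}^{\oplus d}|_G$ is a resolution of
the cone $C$. Its exceptional locus is again the determinantal divisor. The
discrepancy of this divisor can be computed away from the vertex, so it equals
$a-1$. Consequently all exceptional divisors of the resolution
$\widetilde C^l\to C^l$ have discrepancy $a-1>0$, and $C^l$ is terminal. The
punctured cone is locally a product of $Y$ and $\CC^*$, so $Y$ is terminal too.

Finally, $C^l$ is a complete intersection whose singular locus has codimension
at least $a\geq 4$. By Grothendieck's theorem [G, Exp.~XI, Corollaire 3.14], its
local rings are factorial, including the one at the vertex. Hence its graded
coordinate ring is factorial, and $\mathop{\rm Cl}Y={\mathbb Z}H$. By adjunction
$-K_Y=lrH$. Q.E.D.

\subsection{Semistability of the equations}

{\bf Proof of Proposition 2.} Semistability is an open condition. It is
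therefore enough to find one $c$-dimensional subspace $\Omega_0$ for which the
span of the corresponding $lc$ forms is semistable. These forms need not define
a complete intersection.

Since $d$ divides $k$, Baranyai's theorem [Ba] splits the collection of all
$d$-element subsets of $\{1,\dots,k\}$ into $\binom{k-1}{d-1}$ partitions of
that set. As $\binom{k-1}{d-1}\geq k-1\geq c$, we can choose partitions
${\cal P}_1,\dots,{\cal P}_c$ with no block in common. Let $\Omega_0$ be spanned
by
$$
\omega_s=\sum_{B\in{\cal P}_s}\ \bigwedge_{\beta\in B}e_\beta^*,
\qquad s=1,\dots,c.
$$
Let $g_1,\dots,g_{lc}$ be the forms $f_{\omega_s}$, written in each of the $l$
groups of variables. They have three properties.

(1) Each $g_i$ is a sum of the same number of square-free monomials with
coefficients $\pm1$, and different $g_i$ have no monomial in common.

(2) Each variable occurs in exactly $c\,(d-1)!$ of all these monomials.

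(3) Two distinct monomials of the same $g_i$ differ in at least two variables.
Indeed, either they are two terms of one determinant, or they come from disjoint
blocks and share no variable.

Use the standard unitarily invariant product on forms, normalized so that the
square-free monomials have norm one. Distinct monomials are orthogonal. By (1),
the $g_i$ are orthogonal and have equal norms. So for
$w=g_1\wedge\dots\wedge g_{lc}$ the number $\langle\xi w,w\rangle$ is a fixed
positive multiple of
$$
\mu(\xi)=\sum_i\langle\xi g_i,g_i\rangle.
$$
For distinct variables $z,z'$, property (3) gives
$\mu(z\,\partial/\partial z')=0$. Property (2) gives
$\mu(z\,\partial/\partial z)=c\,(d-1)!$ for every $z$. Thus $\mu$ is a multiple
of the trace, and (\ref{KN}) holds. Q.E.D.

\section{Average multiplicities}

We prove Proposition 3 in two steps. First we estimate the average order of
vanishing along $E$ on the ambient space. Then we compare it with the average
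on $X$.

\subsection{Polynomials on the space of matrices}

Write the space of linear forms on $V^{\oplus d}$ as $W=U\otimes V^*$, where
$\dim U=d$. The Cauchy decomposition [FH, Lecture 6] reads
\begin{equation}\label{cauchy}
\Sym^mW=\bigoplus_\lambda W_\lambda,\qquad
W_\lambda={\mathbb S}_\lambda U\otimes{\mathbb S}_\lambda V^*.
\end{equation}
Here $\lambda=(\lambda_1\geq\dots\geq\lambda_d\geq0)$ runs through the
partitions of $m$. For a function $\varphi$ of $\lambda$, set
$$
{\mathbb E}_m[\varphi]=
\frac{1}{\dim\Sym^mW}\sum_\lambda\varphi(\lambda)\dim W_\lambda.
$$

{\bf Lemma 1.} {\it Every element of $W_\lambda$ vanishes along $E$ to order at
least $\lambda_d$.}

{\bf Proof.} The space $W_\lambda$ is an irreducible representation of
${\rm GL}(U)\times{\rm GL}(V)$. Its highest weight vector is
$$
\Delta_1^{\lambda_1-\lambda_2}\cdots
\Delta_{d-1}^{\lambda_{d-1}-\lambda_d}\Delta_d^{\lambda_d},
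$$
where $\Delta_i$ is the leading $i\times i$ minor. The minor $\Delta_d$ vanishes
along $E$, and $E$ is invariant under the group. Q.E.D.

{\bf Lemma 2.} {\it We have}
$$
\lim_{m\to\infty}{\mathbb E}_m\left[\sum_{i=1}^d
\left(\frac{\lambda_i}{m}\right)^2\right]=\frac{d+k}{dk+1}.
$$

{\bf Proof.} On $W^{\otimes m}=U^{\otimes m}\otimes(V^*)^{\otimes m}$, let
$\tau_{\alpha\beta}$ exchange the factors $U$ in positions $\alpha$ and $\beta$,
leaving the factors $V^*$ in place. The operator
$$
T=\sum_{\alpha<\beta}\tau_{\alpha\beta}
$$
comes from a central element of the group algebra of the symmetric group. It
therefore preserves $\Sym^mW$. By the Frobenius formula [FH, Lecture 4], it acts
on $W_\lambda$ as the scalar
\begin{equation}\label{content}
\frac12\sum_i\lambda_i(\lambda_i-2i+1)=\frac12\sum_i\lambda_i^2+O(m).
\end{equation}

We now compute its trace in another way. Let $\Pi$ be the symmetrizing projector
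on $W^{\otimes m}$. The trace of $T$ on $\Sym^mW$ is
$\binom m2\mathop{\rm tr}(\tau_{12}\Pi)$. The partial trace of $\Pi$ over the
last $m-2$ factors commutes with ${\rm GL}(W)$ and vanishes on $\Lambda^2W$. So
it is a multiple of the projector onto $\Sym^2W$. It follows that the average
eigenvalue of $T$ is $\binom m2$ times the average eigenvalue of $\tau_{12}$ on
$$
\Sym^2W=(\Sym^2U\otimes\Sym^2V^*)\oplus(\Lambda^2U\otimes\Lambda^2V^*).
$$
This last average is
$$
\frac{\binom{d+1}{2}\binom{k+1}{2}-\binom d2\binom k2}{\binom{dk+1}{2}}
=\frac{d+k}{dk+1}.
$$
Comparing with (\ref{content}) proves the lemma. Q.E.D.

{\bf Lemma 3.} {\it We have $S(\PP,H;E)>\frac1d-\frac{1}{\sqrt k}$.}

{\bf Proof.} The numbers $\lambda_i/m$ add up to one, so
$$
\left(\frac1d-\frac{\lambda_d}{m}\right)^2
\leq\sum_i\left(\frac1d-\frac{\lambda_i}{m}\right)^2
=\sum_i\left(\frac{\lambda_i}{m}\right)^2-\frac1d.
$$
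By Lemma 2, the average of the right-hand side tends to
$$
\frac{d+k}{dk+1}-\frac1d=\frac{d^2-1}{d(dk+1)}<\frac1k.
$$
The Cauchy--Schwarz inequality now gives
$$
\liminf_{m\to\infty}{\mathbb E}_m[\lambda_d/m]>\frac1d-\frac1{\sqrt k}.
$$
Choose a basis of $\Sym^mW$ compatible with (\ref{cauchy}). By Lemma 1,
$S_m(\PP,H;E)\geq{\mathbb E}_m[\lambda_d/m]$. Q.E.D.

\subsection{Passing to the complete intersection}

Put $n=\dim X=M-1-c$.

{\bf Lemma 4.} {\it The following equality holds:}
$$
(n+1)\left(\frac1d-S(X,H;E_X)\right)=M\left(\frac1d-S(\PP,H;E)\right).
$$

{\bf Proof.} For $0\leq t\leq 1/d$ the class
$$
H-tE=(1-dt)H+tF
$$
is nef. The class $F$ is big neither on $\widetilde\PP$ nor on $\widetilde X$,
because $\pi$ has fibres of positive dimension. On both varieties the volume of
$H-tE$ is therefore the top self-intersection for $t\leq1/d$, and is zero for
larger $t$.

Introduce the intersection numbers
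$$
p_i=d^{-i}\,(F^i\cdot H^{M-1-i})_{\widetilde\PP},\qquad 0\leq i\leq M-1.
$$
For $i\leq c$ a general $i$-plane in $\PP$ misses $Z$, and $F=dH$ on that plane.
Hence $p_i=1$ for $i\leq c$.

Expand the self-intersections by the binomial formula, and use
$$
\int_0^{1/d}\binom Ni(1-dt)^{N-i}t^i\,dt=\frac{1}{(N+1)\,d^{\,i+1}}.
$$
On $\widetilde\PP$ this gives
$$
dM\,S(\PP,H;E)=\sum_{i=0}^{M-1}p_i.
$$
Since $\widetilde X$ has class $F^c$ and $\deg X=d^c$, the same computation on
$\widetilde X$ gives
$$
d(n+1)\,S(X,H;E_X)=\sum_{i=c}^{M-1}p_i=dM\,S(\PP,H;E)-c.
$$
As $n+1=M-c$, this is the required equality. Q.E.D.

{\bf Proof of Proposition 3.} Since $c<k$, we have
$$
\frac{M}{n+1}=\frac{dk}{dk-c}<\frac{d}{d-1}\leq2.
$$
Lemmas 3 and 4 now give
$$
\frac1d-S(X,H;E_X)<\frac{2}{\sqrt k}.
$$
This proves Proposition 3, and with it the theorem. Q.E.D.

\section*{References}

\noindent[Ba] Zs. Baranyai, On the factorization of the complete uniform
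hypergraph, in: Infinite and Finite Sets, Colloq. Math. Soc. J\'anos Bolyai
{\bf 10}, North-Holland, 1975, 91--108.\medskip

\noindent[Be] R. Berman, K-polystability of ${\mathbb Q}$-Fano varieties
admitting K\"ahler--Einstein metrics, Invent. Math. {\bf 203} (2016),
973--1025.\medskip

\noindent[BJ] H. Blum and M. Jonsson, Thresholds, valuations, and K-stability,
Adv. Math. {\bf 365} (2020), 107062.\medskip

\noindent[BLX] H. Blum, Y. Liu and C. Xu, Openness of K-semistability for Fano
varieties, Duke Math. J. {\bf 171} (2022), 2753--2797.\medskip

\noindent[CDG] L. Campo, K. DeVleming and T. Duarte Guerreiro, K-stability of
complete intersections, arXiv:2608.09293.\medskip

\noindent[F] K. Fujita, A valuative criterion for uniform K-stability of
${\mathbb Q}$-Fano varieties, J. Reine Angew. Math. {\bf 751} (2019),
309--338.\medskip

\noindent[FH] W. Fulton and J. Harris, Representation Theory, Springer,
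1991.\medskip

\noindent[G] A. Grothendieck, Cohomologie locale des faisceaux coh\'erents et
th\'eor\`emes de Lefschetz locaux et globaux (SGA 2), North-Holland,
1968.\medskip

\noindent[KN] G. Kempf and L. Ness, The length of vectors in representation
spaces, Lecture Notes in Math. {\bf 732}, Springer, 1979, 233--243.\medskip

\noindent[Li] C. Li, K-semistability is equivariant volume minimization, Duke
Math. J. {\bf 166} (2017), 3147--3218.\medskip

\noindent[L] Y. Liu, K-stability of cubic fourfolds, J. Reine Angew. Math.
{\bf 786} (2022), 55--77.\medskip

\noindent[LX] Y. Liu and C. Xu, K-stability of cubic threefolds, Duke Math. J.
{\bf 168} (2019), 2029--2073.\medskip

\noindent[LXu] K. Liu and H. Xu, K\"ahler--Einstein metrics on quartic
hypersurfaces, arXiv:2611.38927.\medskip

\noindent[Lu] E. Lubkin, Entropy of an $n$-system from its correlation with a
$k$-reservoir, J. Math. Phys. {\bf 19} (1978), 1028--1031.\medskip

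\noindent[MM] T. Mabuchi and S. Mukai, Stability and Einstein--K\"ahler metric
of a quartic del Pezzo surface, in: Einstein Metrics and Yang--Mills
Connections, Dekker, 1993, 133--160.\medskip

\noindent[OSS] Y. Odaka, C. Spotti and S. Sun, Compact moduli spaces of del
Pezzo surfaces and K\"ahler--Einstein metrics, J. Differential Geom. {\bf 102}
(2016), 127--172.\medskip

\noindent[SS] C. Spotti and S. Sun, Explicit Gromov--Hausdorff compactifications
of moduli spaces of K\"ahler--Einstein Fano manifolds, Pure Appl. Math. Q.
{\bf 13} (2017), 477--515.

\end{document}
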